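# Matching Cut on $P_t$-free graphs: the exact threshold and a dichotomy for linear forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Matching Cut is polynomial-time solvable on $P_{12}$-free graphs and NP-complete on $P_{13}$-free graphs. More generally, we determine its complexity on $H$-free graphs for every linear forest $H$.

## 1. Introduction

A *matching cut* of a connected graph is a nonempty edge cut that is a matching. Deciding whether one exists is the NP-complete problem Matching Cut [1]. A graph is *$H$-free* if it has no induced copy of $H$. We write $P_t$ for the path on $t$ vertices and $+$ for disjoint union. A *linear forest* is a disjoint union of paths.

Feghali [3] initiated the study of Matching Cut on $P_t$-free graphs. He showed that it is polynomial for $t=5$ and NP-complete for some $t$. The best results since then are as follows.

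- **Algorithms.** Lucke, Paulusma and Ries [9] solved the $P_6$-free case. Lucke, Marchand and Olbrich [8] solved the $P_8$-free and $(P_6+P_4)$-free cases.
- **Hardness.** The problem is NP-complete on $(3P_5,P_{15})$-free graphs (Lucke, Paulusma and Ries [10]) and on $(3P_6,2P_7,P_{14})$-free graphs (Le and Le [7]). Le and Le asked whether $14$ can be lowered.

This left open the cases $9\le t\le 13$ and infinitely many other linear forests. We settle all of them.

**Theorem 1.** Matching Cut is polynomial-time solvable on $P_{12}$-free graphs and on $(P_8+P_6)$-free graphs.

**Theorem 2.** Matching Cut is NP-complete on $(P_{13},2P_7)$-free graphs, on $(3P_4,\,P_9+P_4)$-free graphs, and on $3K_{1,3}$-free graphs.

**Theorem 3 (dichotomy).** Let $H$ be a linear forest. Matching Cut on $H$-free graphs is polynomial-time solvable if $H$ is an induced subgraph of $P_{12}+kP_3$ or of $P_8+P_6+kP_3$ for some $k$. Otherwise it is NP-complete. In particular, on $P_t$-free graphs it is polynomial for $t\le12$ and NP-complete for $t\ge13$.

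*Proof from Theorems 1 and 2.* If the problem is polynomial on $H$-free graphs, then it is polynomial on $(H+P_3)$-free graphs [9]. This gives the algorithms.

Now suppose that $H$ contains none of $P_{13}$, $2P_7$, $3P_4$ and $P_9+P_4$. Then $H$ has at most two components with at least four vertices. If there is one, it has at most $12$ vertices. If there are two, they have at most $8$ and $6$ vertices, respectively. ∎

The general $H$-free classification is also reduced to finitely many cases.

**Corollary 4.** Matching Cut is NP-complete on $H$-free graphs for all but finitely many graphs $H$ that have no component $P_1$, $P_2$ or $P_3$. (By [9], such components do not affect polynomial-time solvability.)

*Proof.* By [1, 4], the problem is NP-complete unless every component of $H$ is a path or a subdivided claw. In that case each component contains $P_4$ or $K_{1,3}$. So Theorem 2 applies unless $H$ is $P_{13}$-free and has at most four components. There are finitely many such $H$. ∎

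We do not settle the remaining cases, all of which contain a claw. The exponent in Theorem 1 comes from Ramsey's theorem and is very large.

**Method.** The algorithm guesses the cut on the neighbourhoods of boundedly many vertices, propagates, and finishes with 2-SAT. Propagation and 2-SAT were used for this problem in [6, 9]. Our main contribution is the proof that a bounded guess suffices. Components that obstruct the 2-SAT step contain certain short induced paths (Section 4). After a suitable bounded guess, every bounded configuration has several copies with controlled edges between them (Section 5). We join these copies into a forbidden linear forest (Section 6). One exceptional structure arises for $P_8+P_6$ and is treated in Section 7.

**Conventions.** A red–blue colouring is *valid* if every vertex has at most one neighbour of the other colour. A connected graph has a matching cut exactly when it has a non-constant valid colouring. In a valid colouring, triangles and $K_{2,3}$ subgraphs are monochromatic. We also use the following observation, and its version with the colours exchanged.

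**(O)** In a valid colouring, if adjacent vertices $u,w$ each have a red neighbour outside $\{u,w\}$, then $u$ and $w$ have the same colour.

For a path $P$, $|P|$ is its number of vertices. Disjoint sets are *anticomplete* if no edge joins them.

## 2. Proof of Theorem 2

We reduce from 3-SAT. As in [7], we force long induced paths to pass through two cliques.

Start with disjoint triangles $R$, $B$, and $L_\ell$ for every literal $\ell$. These sets remain cliques as vertices are added to them.

For every variable $x$, add vertices $r_x\in R$, $b_x\in B$, $z_x\in L_x$ and $z_{\bar x}\in L_{\bar x}$. Join both $z_x$ and $z_{\bar x}$ to both $r_x$ and $b_x$.

For every clause $\ell_1\vee\ell_2\vee\ell_3$, add new vertices $r\in R$ and $b,b_2,b_3\in B$. Join $r$ to a new vertex of $L_{\ell_1}$. For $i=2,3$, join $b_i$ to a new vertex of $L_{\bar\ell_i}$. Add a path $u_2vu_3$, a vertex $z$, and the edges $vr$, $u_2b_2$, $u_3b_3$, $zb$. Finish in one of three ways, the same for all clauses.

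- **I.** Add a vertex $v'$ and the edges $vz$, $zv'$, $v'r$.
- **II.** Add a vertex $r'\in R$ and the edges $vz$, $zr'$.
- **III.** Add a vertex $r'\in R$ and the edges $u_2z$, $zr'$.

The *gadget* of the clause consists of $u_2,v,u_3,z$ and, in version I, $v'$.

**From a cut to an assignment.** Take a non-constant valid colouring. Each of the cliques $R,B,L_\ell$ is monochromatic.

Suppose that $R$ and $B$ have the same colour, say red. Then each $z_\ell$ is red, and hence so is each $L_\ell$. By (O), each gadget is monochromatic. It cannot be blue: in version I, $r$ would have two blue neighbours, and in the other versions $z$ would have two red neighbours. So the colouring is constant, a contradiction.

We may therefore assume that $R$ is red and $B$ is blue. Exactly one of $z_x,z_{\bar x}$ is then red. Call $\ell$ true if $L_\ell$ is red, and consider a clause. If $v$ is blue, then the neighbour of $r$ in $L_{\ell_1}$ is red, so $\ell_1$ is true. If $v$ is red, then some $u_i$ is red. The neighbour of $b_i$ in $L_{\bar\ell_i}$ is then blue, so $\ell_i$ is true.

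**From an assignment to a cut.** Colour $R$ and the cliques of true literals red. Colour $B$ and the other literal cliques blue. In a clause with $\ell_1$ true, colour $u_2,v,u_3$ blue. In any other clause choose a true $\ell_i$, colour $u_i$ and $v$ red, and colour $u_{5-i}$ blue. Give $z$ the colour of its neighbour on $u_2vu_3$, and colour $v'$ red. Every vertex now has at most one neighbour of the other colour.

**Forbidden subgraphs.** An induced path meets each of $R$ and $B$ in at most two vertices, which are consecutive. Deleting these leaves at most three segments, each inside a gadget or a literal clique.

In version I, every segment has at most four vertices. A segment that is next to a vertex of $R$ on the path has at most two: in a gadget, it starts at one of $v,v'$ and cannot contain the other. So an induced path has at most $2+2+2+2+4=12$ vertices if it meets both cliques, at most $10$ if it misses $R$, and at most $6$ if it misses $B$. The graph is $(P_{13},2P_7)$-free.

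In version II, every segment has at most three vertices. So every induced $P_4$ meets $R\cup B$, and every induced $P_9$ meets both $R$ and $B$. The graph is $(3P_4,P_9+P_4)$-free.

In version III, the gadgets are paths, so every induced claw meets $R\cup B$. The graph is $3K_{1,3}$-free. ∎

## 3. Propagation and 2-SAT

We extend partial colourings of a graph $G$ by one rule.

> If an uncoloured vertex $v$ lies in a set $W$ of at most five vertices, and all valid colourings of $G[W]$ that respect the present colours give $v$ the same colour, then give $v$ that colour.

A partial colouring is *closed* if the rule does not apply. For a valid colouring $\varphi$ of $G$ and a vertex set $S$, let $\operatorname{cl}(S)$ be the set of coloured vertices obtained by exhaustively applying the rule to $\varphi|_{N[S]}$. All colours obtained agree with $\varphi$. The set $\operatorname{cl}(S)$ is independent of the order of application and is monotone in $S$.

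Consider a closed partial colouring that has a valid extension. Call its coloured vertices *fixed* and the others *free*. Let $Z$ be the set of free vertices. The *ports* of a free vertex, or of a set of free vertices, are its fixed neighbours. Closedness gives the following.

- **(C1)** A free vertex has at most one port of each colour.
- **(C2)** A port has no fixed neighbour of the other colour.
- **(C3)** No triangle or $K_{2,3}$ subgraph contains both a fixed and a free vertex.
- **(C4)** Let $ava'$ be a path of free vertices whose ends have a common port $p$. Then $a$ has no other port, and $v$ has no port of the colour of $p$.

The first three are immediate. For (C4), let $p$ be red, and suppose that $a$ has a blue port or $v$ has a red port. Colouring $a'$ blue forces first $v$ and then $a$ to be blue, which gives $p$ two blue neighbours. So the rule would colour $a'$ red.

A *part* is a union of components of $G[Z]$. A *solution* of a part $D$ is a valid colouring of $G[N[D]]$ that respects the colours of the ports. In any solution, a vertex of $D$ with two ports has the same colour as all its free neighbours.

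A solution *uses* a port if that port has a neighbour of the other colour in $D$. It *avoids* a set of ports if it uses none of them. A set of ports is *avoidable* if some solution avoids it. A solution is *simple* if, for some $J\subseteq N[D]$ with $|J|\le6$, it is constant on each component of $G[D\setminus N[J]]$.

Given a partition of $Z$ into parts, a port is *shared* if it is a port of at least two parts. A part $D$ is *tame* if it satisfies both conditions below.

- **(T1)** Every avoidable set of ports of $D$ is avoided by a simple solution.
- **(T2)** Every minimal unavoidable set of shared ports of $D$ has at most two elements.

**Lemma 5.** There is a polynomial-time procedure that takes a closed partial colouring and a partition of $Z$ into parts, and either fails or returns a valid extension. It succeeds whenever a valid extension exists and all parts are tame.

*Proof.* We first show how to search for a simple solution of $D$ that avoids a given set. Enumerate $J$ and the colours on $N[J]\cap N[D]$. There are polynomially many choices, since each vertex of $J$ has at most one neighbour of the other colour.

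Give each component of $G[D\setminus N[J]]$ one Boolean variable for its colour. Validity says that in no path $uvw$ does $v$ differ from both $u$ and $w$. If the colour of $v$ is known, this condition involves at most two variables. Otherwise it involves only the variable of $v$. Avoiding a port gives unit clauses. So the search is an instance of 2-SAT, and by (T1) it decides avoidability.

Now take a variable $\xi_{D,p}$, meaning "$D$ must avoid $p$", for each part $D$ and each shared port $p$ of $D$. Add the clause $\xi_{D,p}\vee\xi_{D',p}$ whenever distinct parts $D,D'$ share $p$. Add the clause $\bigvee_{p\in T}\neg\xi_{D,p}$ for each unavoidable set $T$ of at most two shared ports of $D$.

A valid extension yields a satisfying assignment of this 2-SAT formula. Conversely, given a satisfying assignment, (T2) shows that each set $\{p:\xi_{D,p}\text{ is true}\}$ is avoidable, and we find a solution avoiding it. Each port is then used by at most one part. By (C2), the solutions combine into a valid extension. We check validity before returning any colouring. ∎

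## 4. Wild components

Partition $Z$ into the components of $G[Z]$. A component $C$ is *wild* if it is not tame and the edges leaving $C$ do not form a matching.

A *tail* of a port $p$ of $C$ is an induced path in $G[C]$ whose first vertex, and no other, is adjacent to $p$. A *bridge* between a red port $r$ and a blue port $b$ is a tail of $r$ whose reverse is a tail of $b$. Let $\tau(p)$ and $\beta(r,b)$ be the largest numbers of vertices in a tail and in a bridge, respectively. Then $1\le\beta(r,b)\le\min\{\tau(r),\tau(b)\}$.

**Lemma 6.** A wild component $C$ has ports of both colours. For every red port $r$ and blue port $b$ of $C$, the following statements hold, as do their versions with the colours exchanged.

**(a)** $\tau(r)\ge2$.

**(b)** If $\tau(r)=2$, then $\beta(r,b)=2$ and $\tau(b)\ge3$. Moreover, there is a blue port $b^*$ such that either $\tau(b^*)\ge4$ or $\beta(r',b^*)\ge3$ for some red port $r'$.

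**(c)** If $\tau(r)=\tau(b)=3$ and $\beta(r,b)=1$, then $\beta(r',b)\ge3$ for some red port $r'$, or $\beta(r,b')\ge3$ for some blue port $b'$.

*Proof.* All distances are taken in $G[C]$. Call $C$ *binary* if no three solutions have pairwise incomparable sets of used ports. A binary component satisfies (T2). Indeed, if $T$ is minimal unavoidable, then solutions avoiding $T\setminus\{t\}$, one for each $t\in T$, have pairwise incomparable sets of used ports.

If all ports have one colour, then a constant solution avoids them all, and $C$ is tame. So both colours occur.

**(a)** A single vertex is tame, so $|C|\ge2$. By (C3), a neighbour of $r$ in $C$, followed by any of its neighbours in $C$, is a tail.

**(b)** Let $A=N(r)\cap C$, which is independent by (C3). Since $\tau(r)=2$,

$$\text{every vertex at distance two from a vertex of }A\text{ lies in }A.\tag{1}$$

Hence $A$ dominates $C$. In any solution, at most one vertex of $A$ is blue. Let $J$ consist of $r$ and that vertex, if it exists. Every vertex of $C\setminus N[J]$ has a red neighbour in $A$, so the solution is simple by (O). Thus (T1) holds, and therefore $C$ is not binary.

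*Case 1: $A=\{v\}$.* The vertex $v$ is adjacent to the rest of $C$. It has no blue port, since otherwise every solution is constant on $C$. A solution with $v$ blue is blue on all of $C$.

In a solution with $v$ red, at most one vertex $u\in C$ is blue. Such a vertex has no red port and no neighbour in $C$ except $v$. This solution uses exactly the blue ports that have a neighbour in $C$ other than $u$.

As $C$ is not binary, two solutions with $v$ red have incomparable sets of used ports. They have distinct blue vertices $u,u'\in C$, each of which is the only neighbour in $C$ of some blue port. Let $b^*$ be the blue port of $u$. In the first solution, every other blue port has only red neighbours in $C$, and so has just one.

Thus each blue port $b$ has exactly one neighbour $w\in C$, and $w\ne v$. So $vw$ is a bridge, and one of $wvu$, $wvu'$ is a tail of $b$.

If $r$ were the only red port, the edges leaving $C$ would form a matching. So there is another red port $r'$, with a neighbour $z\in C\setminus\{v,u\}$. Then $zvu$ is a bridge between $r'$ and $b^*$.

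*Case 2: $|A|\ge2$.* Call $v\in C\setminus A$ a *connector* if it has two neighbours $a,a'\in A$. By (C3), $v$ has no third neighbour in $A$, and $a,a'$ have no other common neighbour in $C$. By (1), any further neighbour of $v$ in $C$ would be such a common neighbour. So $a$ and $a'$ are the only neighbours of $v$ in $C$.

By (1), $A$ and the connectors together induce a connected graph. By (C4), no vertex of $A$ has a blue port, and no connector has a red port. Since $A$ dominates $C$, we get $\beta(r,b)=2$ for every blue port $b$. We claim that

$$\text{a blue port }b\text{ with }\tau(b)\le3\text{ is adjacent to every connector.}\tag{2}$$

Suppose that $b$ is adjacent to a neighbour $u\in C$ of some $a\in A$. Let $v\ne u$ be a connector with neighbours $a,a'$. The path $uava'$ is induced but is not a tail of $b$, so $b$ is adjacent to $v$. Connectivity now gives (2).

Suppose that no port $b^*$ as in the statement exists. By (2) and (C1), there is only one blue port $b$. A component with only two ports is binary, so some $z\in C$ has a red port $r'\ne r$.

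Any such $z$ lies outside $A$ and is not a connector. Let $a$ be its neighbour in $A$, and let $v$ be a connector with neighbours $a,a'$. Since $zav$ is not a bridge between $r'$ and $b$, the vertex $z$ is adjacent to $b$. So $z$ has two ports and always has the colour of $a$. Hence the colouring of $A$ determines which red ports are used.

Moreover, $a$ and $a'$ cannot both be red, since $z$ and $v$ would then be two red neighbours of $b$. As at most one vertex of $A$ is blue, at most two colourings of $A$ occur. Among any three solutions, two therefore have sets of used ports that differ at most in $b$. So $C$ is binary, a contradiction. Thus $b^*$ exists.

Finally, suppose that $\tau(b)=2$ for a blue port $b$. By (2), $b$ is adjacent to every connector. It is also adjacent to every other $z\in C\setminus A$, since otherwise a path $vaz$, with $v$ a connector and $a\in A$, would be a tail. So $b$ is the only blue port. This contradicts $\tau(b^*)\ge3$.

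**(c)** Let $M$ be the set of common neighbours of $r$ and $b$ in $C$. It is nonempty. Its vertices have distinct colours in every solution, so $|M|\le2$. Each of them has two ports, so the solutions induce at most two colourings of $N[M]\cap C$.

Let $z\in M$. By (C3) and (C4), vertices at distance one or two from $z$ are adjacent to neither $r$ nor $b$. Since $\tau(r)=\tau(b)=3$, every vertex at distance three from $z$ lies in $M$. Hence every vertex of $C$ is within distance two of $M$.

Let $ww'$ be an edge of $G[C\setminus N[M]]$, with $w$ at distance two from $z\in M$. Then $w'$ is also at distance two from $z$. By (O), $w$ and $w'$ have the same colour in every solution. So (T1) holds with $J=M$, and $C$ is not binary.

Consequently some $w\in C\setminus N[M]$ has a port $p$. Take a path $zvw$ in $C$ with $z\in M$. We have $p\notin\{r,b\}$, and by (C1) and (C3), $p$ is adjacent to neither $z$ nor $v$. So this path is a bridge between $p$ and whichever of $r,b$ has the other colour. ∎

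Put $\sigma(r,b)=\tau(r)+\beta(r,b)+\tau(b)$. By Lemma 6, every red port $r$ and blue port $b$ of a wild component satisfy

$$\min\{\tau(r),\tau(b)\}\ge2,\qquad \max\{\tau(r),\tau(b)\}\ge3,\qquad \sigma(r,b)\ge7.\tag{3}$$

If $\sigma(r,b)=7$, then $(\tau(r),\beta(r,b),\tau(b))$ is $(2,2,3)$, $(3,2,2)$ or $(3,1,3)$.

## 5. A replication lemma

The next lemma holds in every graph. Its proof combines Ramsey's theorem with the maximal-family argument behind the sunflower lemma [2].

**Lemma 7.** For every $q$ there is an $s$ with the following property. Let $\varphi$ be a valid colouring of a graph $G$, and let $S_0$ be a set of at most $q$ vertices. Then there is a set $S\supseteq S_0$ with $|S|\le s$ such that the following holds for every $X\supseteq S_0$ with $|X|\le q$.

There are sets $K\subseteq K^+\subseteq V(G)$ with $S_0\subseteq K\subseteq X\cap S$. Writing $Y=X\setminus K$, there are also pairwise disjoint sets $Y_i=\{u_i:u\in Y\}\subseteq V(G)\setminus K^+$, for $i=1,2,3,4$, such that:

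- **(R1)** The map that fixes $K$ and sends each $u\in Y$ to $u_i$ is a colour-preserving isomorphism from $G[X]$ to $G[K\cup Y_i]$.
- **(R2)** Each $h\in K^+$ is adjacent to all or none of $u_1,\dots,u_4$. In the first case we say that $h$ *sees* $u$, and then $u\in\operatorname{cl}(S)$ and $\varphi(u)=\varphi(h)$.
- **(R3)** If $u_iv_j$ is an edge with $i\ne j$, then $\varphi(u)=\varphi(v)$, and at least two vertices of $K^+\setminus K$ see $u$. The four copies of any vertex form a clique or an independent set.

*Proof.* Choose $m$ so that every colouring of the pairs of an $m$-element set with $2^{q^2}$ colours has a homogeneous subset of size eight. We construct sets $S_0\subseteq S_1\subseteq\dots\subseteq S_{2q}=S$.

At stage $k$, consider all tuples of at most $q$ distinct vertices. The *type* of a tuple records:

- its length, the adjacencies between its entries, and their colours;
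- which entries lie in $\operatorname{cl}(S_k)$;
- which entries lie in $S_k$, and which vertices those entries are.

Two tuples *clash* if they share a vertex outside $S_k$, or if they are joined by an edge with both ends outside $\operatorname{cl}(S_k)$. For each type, choose a maximal family of pairwise non-clashing tuples of that type. The type is *rare* if this family has fewer than $m$ members. Obtain $S_{k+1}$ by adding to $S_k$ all vertices in the families of rare types.

The number of types is bounded in terms of $q$ and $|S_k|$. So $|S|$ is bounded in terms of $q$.

Let $X$ be given. If $X\subseteq S$, take $K=K^+=X$. Otherwise, order $X$ as a tuple. Whenever its type is rare at stage $k$, it belongs to the chosen family or clashes with a member. In either case,
$$|X\cap S_k|+|X\cap\operatorname{cl}(S_k)|$$
increases at the next stage. This quantity remains below $2q$, so the type of $X$ is not rare at some stage $k<2q$.

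Put $K=X\cap S_k$. The chosen family gives $m$ disjoint copies of $Y$ satisfying (R1). By Ramsey's theorem, we may select eight of them, $Y_{-1},Y_0,\dots,Y_6$, so that for $i<j$ the adjacency of $u_i$ and $v_j$ depends only on $(u,v)$. Put
$$K^+=K\cup Y_{-1}\cup Y_0\cup Y_5\cup Y_6.$$
The all-or-none statement in (R2) and the last statement in (R3) follow.

If $h\in K$ sees $u$, then $u\in N[S]\subseteq\operatorname{cl}(S)$. Also $h$ has several neighbours of colour $\varphi(u)$, so $\varphi(h)=\varphi(u)$.

Finally, suppose that $u_iv_j$ is an edge for all $i<j$. Then $u_{-1},u_0,v_1,v_2,v_3$ span a $K_{2,3}$, so $\varphi(u)=\varphi(v)$. Since the tuples do not clash, this $K_{2,3}$ meets $\operatorname{cl}(S_k)$. By (C3), it lies inside $\operatorname{cl}(S_k)$. Equality of types gives $u,v\in\operatorname{cl}(S_k)\subseteq\operatorname{cl}(S)$. Furthermore, $v_5,v_6$ see $u$, and $u_{-1},u_0$ see $v$. This proves the rest of (R2) and (R3). ∎

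## 6. Eliminating wild components

Let $\mathcal G$ be the class of connected graphs that are $P_{12}$-free or $(P_8+P_6)$-free. Induced paths in these graphs have at most $14$ vertices. Call a valid colouring *good* if both colour classes are nonempty and connected, and there is no bichromatic edge $xy$ for which $G-\{x,y\}$ is disconnected.

**Proposition 8.** There is a constant $s$ such that, for every $G\in\mathcal G$ with a good colouring $\varphi$, one of the following holds.

1. There is a set $S$ of at most $s$ vertices, containing vertices of both colours, such that $G-\operatorname{cl}(S)$ has no wild component.
2. There is a bichromatic edge $xy$ such that $G-\{x,y\}$ contains an induced $P_{12}$, and both $G-N[x]$ and $G-N[y]$ are $P_6$-free.

*Proof.* Throughout, colours refer to $\varphi$. If $G$ has two vertices, take $S=V(G)$. Otherwise, let $S_0$ consist of three vertices, including one of each colour. Take $S$ from Lemma 7, where $q$ is an absolute bound on the size of the set $X$ constructed below.

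Suppose that $C$ is a wild component of $G-\operatorname{cl}(S)$. We derive outcome 2. From now on, "port" means a port of $C$. Since $N[S]\subseteq\operatorname{cl}(S)$, the sets $N[C]$ and $S$ are disjoint.

### Step 1: the configuration

Let $X_0$ consist of $S_0$ and the vertices of the following paths:

- a shortest red path $P$ from $S_0$ to $N(C)$, and a shortest blue path $Q$ from $S_0$ to $N(C)$;
- for each edge $xy$ with $x\in P\cap S$ and $y\in Q\cap S$, a shortest path $W_{xy}$ in $G-\{x,y\}$ from $N(C)$ to $S_0\setminus\{x,y\}$;
- for each $v\in P\cup Q$, an induced $P_6$ in $G-N[v]$, if there is one.

The paths $P$, $Q$ and $W_{xy}$ exist because $\varphi$ is good. Each is induced and meets $N[C]$ only in its end in $N(C)$.

For each pair of oppositely coloured ports in $X_0$, add ports witnessing Lemma 6(b) or (c), whenever these apply. Then add a longest tail for each port chosen so far, and a longest bridge for each oppositely coloured pair of them. Call the resulting set $X$. Its size is bounded by an absolute constant.

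Take $K$, $K^+$, $Y$ and the four copies from Lemma 7. We have $X\cap N[C]\subseteq Y$. By (R2), no vertex of $X\cap C$ is seen.

### Step 2: joining copies

Call $a\in Y$ *dense* if its copies form a clique. If $h$ sees $a$, then the *link* between $a_i$ and $a_j$ is the edge $a_ia_j$ when $a$ is dense, and the path $a_iha_j$ otherwise.

Suppose that $h$ sees a red vertex $a$ and $h'$ sees a blue vertex $a'$. Call a vertex of $Y$ *quiet* if neither $h$ nor $h'$ sees it, and none of its copies has a neighbour in another of $Y_1,\dots,Y_4$. By (R3), vertices that are not seen at all are quiet. Properties (R1)–(R3) give the following construction.

> **(J)** Assume that $h,h'$ are nonadjacent or that one of $a,a'$ is dense. Let $U,M,U'$ be induced paths in $G[Y]$, where $U$ ends at $a$, $M$ runs from $a$ to $a'$, and $U'$ starts at $a'$. Assume that all their other vertices are quiet. Then the copies $U_1,M_2,U'_3$, joined by the two links, form an induced path. It has at least $|U|+|M|+|U'|$ vertices, with equality only if both $a$ and $a'$ are dense.

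An *arm* is an induced path in $G[X_0\cap Y]$ whose first vertex is a port and whose other vertices lie outside $N[C]$. A *red hub* is a vertex of $K^+$ that sees the last vertex of an entirely red arm. Define *blue hubs* similarly. By (R2), red hubs are red and blue hubs are blue.

### Step 3: every red hub is adjacent to every blue hub

Suppose not. Choose a red hub $h$ and a blue hub $h'$ that are nonadjacent, together with arms $A=r\dots a$ and $A'=b\dots a'$ for them, so that $|A|+|A'|$ is minimum.

Every $u\in A\setminus\{a\}$ is quiet. Indeed, $h'$ does not see $u$ because of its colour, and $h$ does not see $u$ by minimality. If a copy of $u$ had a neighbour in another copy of $Y$, then two red vertices would see $u$. One of these is nonadjacent to $h'$, again contradicting minimality. Likewise, every vertex of $A'\setminus\{a'\}$ is quiet.

Let $U$ be $A$ extended at $r$ by a longest tail, and define $U'$ from $A'$ in the same way. Linking $U_1$ to $U_2$, and $U'_3$ to $U'_4$, gives two anticomplete induced paths. They have at least $2\tau(r)+2$ and $2\tau(b)+2$ vertices. By (3), $G$ contains $P_8+P_6$. Hence $G$ is $P_{12}$-free. We obtain a contradiction in each of two cases.

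*Case 1: some edge joins $A$ and $A'$.* The ends of both arms are fixed. If $|A|+|A'|\le3$, then all their vertices are fixed and one arm is a single port, contradicting (C2). So $|A|+|A'|\ge4$.

Apply (J) with an induced path $M$ from $a$ to $a'$ in $G[A\cup A']$. The result has at least
$$\tau(r)+\tau(b)+|A|+|A'|+|M|\ \ge\ 5+4+2=11$$
vertices, so equality holds. Thus $a$ and $a'$ are adjacent. By (C2), neither is a port, so $|A|=|A'|=2$.

By symmetry, assume that $\tau(r)=2$. Then $\beta(r,b)=2$. Replace $U$ by the path consisting of $b$, a two-vertex bridge, $r$ and $a$. This path is induced by (C2), and $b$ is quiet. Now (J) gives an induced $P_{12}$, a contradiction.

*Case 2: $A$ and $A'$ are anticomplete.* Let $M$ consist of $A$, a longest bridge and $A'$. Then (J) gives a path with at least
$$\sigma(r,b)+2|A|+2|A'|\ge11$$
vertices. Call a pair of oppositely coloured ports in $X$ *tight* if both are dense and their value of $\sigma$ is $7$. Since equality must hold, $(r,b)$ is tight.

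We need two further consequences of (J).

(i) *If two oppositely coloured ports in $X$ are seen and one is dense, then they form a tight pair.* Their longest tails and bridge give an induced path with at least $\sigma+4\ge11$ vertices, so equality holds.

(ii) *If $(p,p')$ is tight, then there is no port $p''\in X$, of the colour of $p$, that has a bridge to $p'$ with at least three vertices.* Suppose that there is one. Tightness gives $\tau(p')=3$. If $p''$ is seen, then $(p'',p')$ is tight by (i), although its value of $\sigma$ is at least $9$. If $p''$ is not seen, replace the tail of $p'$ by the bridge followed by $p''$. Then (J), applied to $p$ and $p'$, gives an induced $P_{12}$.

The ports $r,b$ lie in $X_0$, so $X$ contains their witnesses from Lemma 6. By (ii) and Lemma 6(c), the pair $(r,b)$ is not of type $(3,1,3)$. By symmetry, assume that $\tau(r)=2$, and take $b^*$ from Lemma 6(b). That lemma also gives $\beta(r,b^*)=2$.

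If $b^*$ is not seen, replace the tail of $r$ by this bridge followed by $b^*$. Then (J), applied to $r$ and $b$, gives an induced $P_{12}$.

If $b^*$ is seen, then $(r,b^*)$ is tight by (i), so $\tau(b^*)=3$. Lemma 6(b) then supplies a red port $r'\in X$ with $\beta(r',b^*)\ge3$. This contradicts (ii) and completes Step 3.

### Step 4: the two hubs

Traverse $P$ and $Q$ from $S_0$, and let $x$ and $y$ be their last vertices in $K$. The parts of these paths after $x$ and $y$, reversed, are arms. So $x$ is a red hub and $y$ is a blue hub. By Step 3 and validity, $xy$ is an edge and there are no other hubs.

Call a vertex of $Y$ *exposed* if it is seen by a vertex of $K^+\setminus\{x,y\}$. Initial segments of arms are arms, so

$$\text{no vertex of a monochromatic arm is exposed.}\tag{4}$$

By (R3), a copy of an unexposed vertex has no neighbour in another copy of $Y$.

The path $W_{xy}$ starts in $Y$ and ends in $K\setminus\{x,y\}$. It therefore reaches an exposed vertex before it reaches $K$. Let $W=t\dots c$ be its initial segment up to the first exposed vertex. This is an arm, and by (4) it is not monochromatic. Since $c$ is fixed, (C2) gives $|W|\ge3$.

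We claim that $G[Y]$ has an induced path with at least six vertices that starts at $c$ and has no other exposed vertex. If $|W|+\tau(t)\ge6$, take $W$ together with a longest tail of $t$.

Otherwise, $W=twc$ and $\tau(t)=2$. By symmetry, assume that $t$ is red. Then $c$ is blue, since otherwise $w$ would be red too. Let $b$ be the port at the end of $Q$. It is unexposed by (4).

The port $b$ is not adjacent to $c$, since $bc$ would be a blue arm, contradicting (4). Nor is it adjacent to $w$, since $w$ would then have two blue neighbours and $bwc$ would be a blue arm. Lemma 6(b) gives $\beta(t,b)=2$. So $c,w,t$, a two-vertex bridge and $b$ form the required path.

Link two copies of this path at $c$, using a vertex other than $x,y$ that sees $c$ if necessary. This gives an induced $P_{12}$ in $G-\{x,y\}$. In particular, $G$ is $(P_8+P_6)$-free.

It remains to show that $G-N[x]$ is $P_6$-free; the proof for $y$ is symmetric. Let $r$ and $b$ be the ports at the ends of $P$ and $Q$. Let $L$ be the part of $P$ after $x$, followed by a longest tail of $r$. If $|L|<4$, then $r$ is adjacent to $x$ and $\tau(r)=2$. In that case, let $L$ instead consist of $r$, a two-vertex bridge and $b$.

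In both cases $L$ is an induced path with at least four vertices. None is exposed, and $x$ sees only the first. So $L_1$, $x$ and $L_2$ form an induced path with at least nine vertices.

If $G-N[x]$ contains an induced $P_6$, then $X$ contains one such path. It avoids $x$ and $y$, so its copy in $K\cup Y_3$ is anticomplete to $L_1\cup\{x\}\cup L_2$. This gives an induced $P_8+P_6$, a contradiction. ∎

## 7. The exceptional outcome

Outcome 2 of Proposition 8 cannot occur in a $P_{12}$-free graph. For $(P_8+P_6)$-free graphs, we handle it with a different partition of $Z$. We use a theorem of van 't Hof and Paulusma [5]: *every connected $P_6$-free graph with at least two vertices has a dominating induced $C_6$ or a dominating, not necessarily induced, complete bipartite subgraph.*

Given a path $\Pi$ in $G[S]$, let $Z_0$ consist of the isolated vertices of $G[Z]$ that have a port with a neighbour on $\Pi$. The *$\Pi$-partition* of $Z$ has the following parts:

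- the singletons $\{z\}$ for $z\in Z_0$;
- the sets $Z\cap V(F)$, for the components $F$ of $G[N[Z\setminus Z_0]]$.

**Proposition 9.** In outcome 2 of Proposition 8, let $\Pi$ be an induced $P_8$ in $G-\{x,y\}$. There is a set $S\supseteq V(\Pi)\cup\{x,y\}$, of size bounded by an absolute constant, such that every part of the $\Pi$-partition of $Z=V(G)\setminus\operatorname{cl}(S)$ is tame.

*Proof.* Let $x$ be red and $y$ blue. Take $S$ from Lemma 7 with $S_0=V(\Pi)\cup\{x,y\}$ and $q=13$.

Suppose that a free vertex $z$ has a port $p$ adjacent to some $h\in\Pi$. We show that $z\in Z_0$. Otherwise $z$ has a free neighbour $z'$, and $pzz'$ is induced by (C3). By (C2), $p$ and $h$ have the same colour; by symmetry, assume it is red.

Apply Lemma 7 to $X=S_0\cup\{p,z,z'\}$. Here $K=S_0$, and $z,z'$ are not seen. Link two copies of $pzz'$ at $p$, using $h$ if necessary. The resulting induced path has at least six vertices. It avoids $N[y]$, because $y$ sees none of $p,z,z'$, and $h$ is a red vertex other than $x$. This contradicts the $P_6$-freeness of $G-N[y]$.

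Singleton parts are tame, so consider a part $D=Z\cap V(F)$. Then $V(F)=N[D]$. By the preceding argument, $F$ is anticomplete to $\Pi$. So is $Z_0$. Hence $G[V(F)\cup Z_0]$ is $P_6$-free.

Each shared port $t$ of $D$ has a neighbour $z_t\in Z_0$. By (C1), the only other neighbour of $z_t$ is a port adjacent to $\Pi$, which lies outside $F$. So $t$ is the only neighbour of $z_t$ in $F$. Since $Z_0$ is independent, appending these vertices to paths shows the following.

- **(F1)** No induced five-vertex path in $F$ starts at a shared port.
- **(F2)** Any two shared ports of $D$ are at distance at most two in $F$.

**Proof of (T1).** We follow the treatment of $P_6$-free graphs in [9]. Fix a solution of $D$ and a dominating subgraph of $F$ as in [5]. If this subgraph has at most six vertices, take them as $J$. If it is a star, take its centre and the centre's oppositely coloured neighbour, if any. Otherwise it is a complete bipartite graph containing $K_{2,3}$, so it is monochromatic, and we take the ends of one of its edges. In each case the solution is simple, by (O).

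**Proof of (T2).** Suppose that $T$ is a minimal unavoidable set of shared ports with $|T|\ge3$. By (F2) and (C2), two oppositely coloured shared ports have a common neighbour in $D$, so they form an unavoidable pair. Thus $T$ is monochromatic, say red.

Choose distinct $t_1,t_2,t_3\in T$, and solutions $\psi_i$ avoiding $T\setminus\{t_i\}$. Colours now refer to $\psi_1$. The port $t_1$ has a blue neighbour $a\in D$, and $t_2$ has no blue neighbour in $F$.

Let $L$ be the blue component of $F$ containing $a$. Recolouring $L\cap D$ red avoids $T$, so the result is not valid. By (C1), each recoloured vertex has at most one blue neighbour afterwards. The violation must therefore occur at a blue port $b\in L$ with two neighbours in $D$.

Take a shortest path in $L$ from $a$ to $b$, and prepend $t_1$. The resulting path is induced, so by (F1) it is $t_1ab$ or $t_1avb$. Let $w\in D$ be a neighbour of $b$ that is not on this path. If $t_1,t_2$ are nonadjacent, let $p$ be a common neighbour in $F$. By (C1) and (C2), $p$ is a red port.

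*The path is $t_1ab$.* If $t_1,t_2$ are nonadjacent, then $t_2pt_1ab$ is induced by (C1) and (C2), contradicting (F1). So they are adjacent. The vertex $w$ is adjacent to neither $t_1$ nor $t_2$, since otherwise $\psi_3$ would colour both neighbours $a,w$ of $b$ red. It is not adjacent to $a$, by (C3). Thus $t_2t_1abw$ contradicts (F1).

*The path is $t_1avb$.* The ports $t_1,t_2$ are nonadjacent, since otherwise $t_2t_1avb$ contradicts (F1). The path $t_2pt_1av$ must have a chord, and the only possibility is $pv$. By (C2), $v$ is free. It has the two ports $p$ and $b$.

By (C3), $w$ is not adjacent to $v$. By (C4), applied to $vaw$, it is not adjacent to $a$. Since $t_1avbw$ must have a chord, $w$ is adjacent to $t_1$. By (C1), $w$ is then adjacent to neither $p$ nor $t_2$. So $t_2pvbw$ contradicts (F1). ∎

## 8. Proof of Theorem 1

### Graphs with a good colouring

Let $s$ bound the sizes of the sets $S$ in Propositions 8 and 9. Procedure $\mathcal A$ enumerates every set $S$ of at most $s$ vertices. For each $S$, it enumerates the non-constant colourings of $N[S]$ in which every vertex of $S$ has at most one neighbour of the other colour. There are polynomially many choices.

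For each choice it applies the propagation rule exhaustively, abandoning the choice if some set of at most five vertices has no valid extension. It then does the following.

1. It tests whether the edges leaving some component of $G[Z]$ form a matching. If so, they are a matching cut.
2. It runs Lemma 5 on the partition of $Z$ into components.
3. For each induced eight-vertex path $\Pi$ in $G[S]$, it runs Lemma 5 on the $\Pi$-partition.

Procedure $\mathcal A$ runs in polynomial time and returns only non-constant valid colourings. By Propositions 8 and 9, it succeeds on every graph in $\mathcal G$ that has a good colouring.

### Reduction to good colourings

If an edge $e$ of a connected graph $G$ is bichromatic in some valid colouring, then it is bichromatic in one whose colour classes are both connected. To see this, let $R$ be the red component meeting $e$, and let $B$ be the component of $G-R$ meeting $e$. Colour $B$ blue and everything else red. Every edge leaving $B$ was already bichromatic, so the new colouring is valid.

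A *piece* of $(G,e)$ is a pair $(xy,D)$, where $xy$ is an edge and $D$ is a component of $G-\{x,y\}$ containing no end of $e$. Put $G_D=G[D\cup\{x,y\}]$. Both $G_D$ and $G-D$ are connected.

**Claim.** If $G\in\mathcal G$ has a matching cut containing $e$, then $\mathcal A$ succeeds on $G$, or on $G_D$ for some piece $(xy,D)$.

*Proof.* Suppose that $\mathcal A$ fails on $G$. Take a valid colouring with connected colour classes in which $e$ is bichromatic. It is not good, so $G-\{x,y\}$ is disconnected for some bichromatic edge $xy$. One of its components contains no end of $e$. Hence there is a piece $(xy,D)$ such that $G_D$ has a matching cut containing $xy$. Among all pieces with this property, choose one with $|D|$ minimum.

Suppose that $\mathcal A$ also fails on $G_D$. Apply the same argument to $(G_D,xy)$. We obtain a piece $(x'y',D')$ of $(G_D,xy)$ with the same property, where $G_D-\{x',y'\}$ is disconnected. As $D$ is connected, $x'y'\ne xy$, and so $D'\subsetneq D$. All neighbours of $D'$ in $G$ lie in $G_D$, so $(x'y',D')$ is also a piece of $(G,e)$. This contradicts minimality. ∎

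The full algorithm tries each edge $e$ in turn. Starting from the input graph, it repeats the following steps.

1. Run $\mathcal A$ on the current graph $G$, and on $G_D$ for every piece $(xy,D)$ of $(G,e)$.
2. If $\mathcal A$ succeeds on $G$, answer yes.
3. If $\mathcal A$ returns a colouring of some $G_D$ in which $x,y$ have the same colour, answer yes. This colouring extends to $G$ by giving that colour to all remaining vertices.
4. If $\mathcal A$ returns a colouring of some $G_D$ in which $x,y$ have different colours, delete one such $D$ and repeat.
5. If all calls fail, restore the input graph and move to the next edge.

If every edge has been tried, the algorithm answers no. It runs in polynomial time, since there are polynomially many pieces and each repetition deletes a vertex.

After a deletion in step 4, every valid colouring of $G-D$ extends to $G$. If $x,y$ have the same colour, give that colour to $D$. Otherwise use the colouring found for $G_D$, exchanging its colours if necessary. So every answer yes is correct.

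Conversely, suppose that the input graph has a matching cut containing $e$. Deletions preserve this property and membership in $\mathcal G$. By the Claim, step 5 is never reached for this edge, so the algorithm answers yes. ∎

## References

1. V. Chvátal, Recognizing decomposable graphs, *J. Graph Theory* 8 (1984), 51–53.
2. P. Erdős and R. Rado, Intersection theorems for systems of sets, *J. London Math. Soc.* 35 (1960), 85–90.
3. C. Feghali, A note on Matching-Cut in $P_t$-free graphs, arXiv:2111.12011.
4. C. Feghali, F. Lucke, D. Paulusma and B. Ries, Matching cuts in graphs of high girth and $H$-free graphs, *Algorithmica* 87 (2025), 1199–1221.
5. P. van 't Hof and D. Paulusma, A new characterization of $P_6$-free graphs, *Discrete Appl. Math.* 158 (2010), 731–740.
6. H.-O. Le and V. B. Le, A complexity dichotomy for matching cut in (bipartite) graphs of fixed diameter, *Theoret. Comput. Sci.* 770 (2019), 69–78.
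7. H.-O. Le and V. B. Le, Complexity and algorithms for matching cut problems in graphs without long induced paths and cycles, arXiv:2307.05402.
8. F. Lucke, J. Marchand and J. Olbrich, Finding minimum matching cuts in $H$-free graphs, arXiv:2502.18942.
9. F. Lucke, D. Paulusma and B. Ries, On the complexity of matching cut for graphs of bounded radius and $H$-free graphs, *Theoret. Comput. Sci.* 936 (2022), 33–42.
10. F. Lucke, D. Paulusma and B. Ries, Finding matching cuts in $H$-free graphs, *Algorithmica* 85 (2023), 3290–3322.
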